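\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
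\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}

\title[A short proof of the correspondence]{Fusion systems and localities -- a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chermak and Henke showed that the partial normal subgroups of a proper locality correspond bijectively to the normal subsystems of its fusion system. We give a short and direct proof of their theorem. It needs neither regular localities nor the existence and uniqueness of centric linking systems, and the bijection is constructed without centralizers or products of normal subsystems.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the theorem on which the dictionary of Chermak and Henke \cite{CH} between fusion systems and localities is based. Their proof draws on a large part of the local theory of both kinds of structure. We will see that the theorem follows from the first properties of localities by arguments with Sylow subgroups and coprime action.

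\smallskip

Fix a prime $p$. Localities were defined by Chermak \cite{Ch13}. A locality $(\L,\Delta,S)$ consists of a finite partial group $\L$, a maximal $p$-subgroup $S$ of $\L$, and a set $\Delta$ of subgroups of $S$ which determines the products that exist in $\L$. Conjugation in $\L$ generates a fusion system $\F_S(\L)$, and the locality is said to be \emph{over} this system.

\begin{Def}
\begin{itemize}
\item A finite group $G$ has \emph{characteristic $p$} if $O_p(G)$ contains its centralizer in $G$.
\item A locality $(\L,\Delta,S)$ over $\F$ is \emph{proper} if $\F$ is saturated, $\Delta$ contains the set $\F^{cr}$ of centric radical subgroups, and all the groups $N_\L(P)$ with $P\in\Delta$ have characteristic $p$.
\end{itemize}
\end{Def}

We write $\fN(\L)$ for the set of partial normal subgroups of $\L$, and $\fN(\F)$ for the set of normal subsystems of $\F$. If $\N\in\fN(\L)$ and $T=S\cap\N$, then $\F_T(\N)$ is the fusion system over $T$ generated by conjugation with elements of $\N$. The sets of centric, quasicentric and subcentric subgroups are denoted by $\F^c\subseteq\F^q\subseteq\F^s$, and $F^*(\F)$ is Aschbacher's generalized Fitting subsystem \cite{As11}. Of the two descriptions of $\delta(\F)$ in \cite{CH}, we take the one in its introduction as the definition: $\delta(\F)$ consists of the overgroups in $S$ of the members of $F^*(\F)^s$.

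\begin{Th}[{Chermak--Henke \cite[Theorem~A]{CH}}]\label{main}
Let $(\L,\Delta,S)$ be a proper locality over $\F$. Then $\unlhd$ is a partial order on $\fN(\F)$, and there is a bijection
\[\Psi\colon\fN(\L)\rightarrow\fN(\F)\]
with the following properties.
\begin{itemize}
\item[(a)] If $\N\unlhd\L$ and $T=S\cap\N$, then $\Psi(\N)$ is a subsystem over $T$, and it is the smallest normal subsystem of $\F$ that contains $\F_T(\N)$.
\item[(b)] If $F^*(\F)^{cr}\subseteq\Delta$, then $\Psi(\N)=\F_{S\cap\N}(\N)$ for all $\N\unlhd\L$. The hypothesis holds whenever $\Delta$ contains $\delta(\F)$ or $\F^q$.
\item[(c)] $\Psi$ is an isomorphism of posets $(\fN(\L),\subseteq)\rightarrow(\fN(\F),\unlhd)$.
\end{itemize}
\end{Th}

Part (b) will be deduced from a criterion which does not mention $F^*(\F)$.

\begin{Th}\label{criterion}
In the situation of Theorem~\ref{main}, let $\N\unlhd\L$ and $T=S\cap\N$. If
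\[R\cap TC_S(T)O_p(\F)\in\Delta\quad\mbox{for all }R\in\F^{cr},\]
then $\Psi(\N)=\F_T(\N)$.
\end{Th}

In \cite{CH}, the saturation of $\F_T(\N)$ comes from the theory of regular localities, which is the subject of \cite{ChIII} and of the memoir \cite{HeReg}. In the other direction, a normal subsystem $\E$ is first enlarged to the central product $\E*C_\F(\E)$. A partial normal subgroup is constructed for this product and is then decomposed as a central product of localities. A counting argument joins the two directions. As far as we know, no other proof has appeared.

\smallskip

Our proof consists of two direct constructions. Let $\N\unlhd\L$ and set $C=C_S(T)$. If $V\leq T$ is centric in the appropriate sense, then $VC$ is quasicentric, and conjugation by elements of $\N$ takes $VC$ to subgroups of the same form. So when $\F^q\subseteq\Delta$, the saturation axioms for $V$ reduce to Sylow's theorem in the group $N_\N(VC)$. Conversely, given $\E\unlhd\F$, the focal subgroup theorem produces a normal subgroup of $N_\L(P)$ for suitable objects $P$. These subgroups are glued together, one conjugacy class of objects at a time, by Proposition~\ref{P:Glue}. That proposition holds in every locality, which is why no passage to $\E*C_\F(\E)$ is needed. It also shows that $\fN(\L)$ does not depend on $\Delta$.

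\smallskip

Several ingredients have earlier sources, although we prove each of them in the form we need. Lemma~\ref{L:Decompose} combines \cite[Lemma~4.2]{CH} with a weak form of Henke's version \cite[Lemma~6.2]{He21} of Alperin's theorem for localities \cite{Mo}. Proposition~\ref{P:Glue} generalizes the inductive step of \cite[Theorem~5.1]{CH}. From there we take the idea of extending a quotient map, and the extension is carried out as in \cite[Lemma~3.1]{He21}. Corollary~\ref{C:Restrict} is due to Chermak \cite[Theorem~A2]{ChII}; see also \cite[Theorem~C]{He21}. Lemma~\ref{L:Basic} and Proposition~\ref{P:Quasicentric} are close to results in \cite[Chapter~6 and Lemma~8.2]{HeReg} and \cite[Subsection~2.7]{CH}. For partial normal subgroups which meet every object in an object, a saturation theorem is given in \cite{GH}. The groups $A_P$ of Section~\ref{S:Construct} are modelled on Aschbacher's treatment of constrained systems \cite{As08} and on Henke's groups $\operatorname{A}^\circ(P)$ in \cite{He13,He18}. The reduction to a subcentric locality follows \cite{CH}.

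\smallskip

Finally we list the background that is assumed. We use basic facts on fusion systems from \cite{AKO}, basic facts on localities from \cite{ChI}, and the fact that the object set of a proper locality can be enlarged to $\F^s$ \cite{He19}. These are stated in Sections~\ref{S:Fusion} and \ref{S:Localities}, and none of them relates partial normal subgroups to normal subsystems. Parts (a) and (c) of Theorem~\ref{main}, and Theorem~\ref{criterion}, require nothing else. Since the hypothesis of (b) refers to $F^*(\F)$, three known properties of that subsystem are quoted on the last page.

\section{Preliminary results on groups and fusion systems}\label{S:Fusion}

\textbf{In this section $\F$ is a saturated fusion system over $S$.}

\smallskip

Our terminology is that of \cite[Part~I]{AKO}, but maps are written on the right. We will often use that a subgroup $X\leq S$ which is normalized by $P\leq S$ and satisfies $N_X(P)\leq P$ is contained in $P$. The next lemma collects standard group theory; see \cite[Section~2]{He19} for (a) and \cite[Chapters~7 and 8]{KS} for the rest.

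\begin{lemma}\label{L:Groups}
Let $G$ be a finite group, and let $\phi$ be a $p'$-automorphism of a finite $p$-group $Q$.
\begin{itemize}
\item[(a)] If $G$ has characteristic $p$, then so has every normal subgroup of $G$, and $O_{p'}(G)=1$.
\item[(b)] If $\phi$ acts trivially on all factors of a $\phi$-invariant subnormal series of $Q$, then $\phi=1$.
\item[(c)] \emph{(Thompson)} If $\phi$ centralizes $P$ and $C_Q(P)$ for some $P\leq Q$, then $\phi=1$.
\item[(d)] \emph{(Focal subgroup theorem)} If $X\in\Syl_p(G)$, then
\[X\cap O^p(G)\leq X\cap [G,G]=\langle x^{-1}x^g\colon g\in G\mbox{ and }x,x^g\in X\rangle.\]
\end{itemize}
\end{lemma}

A subsystem $\E$ over a strongly closed subgroup $T$ is \emph{$\F$-invariant} if it is stable under $\Aut_\F(T)$ and satisfies the \emph{Frattini condition}: each $\F$-morphism between subgroups of $T$ is an $\E$-morphism followed by an element of $\Aut_\F(T)$. It is \emph{normal} if it is also saturated and satisfies the \emph{extension condition}: each $\alpha\in\Aut_\E(T)$ extends to some $\hat\alpha\in\Aut_\F(TC_S(T))$ with $[C_S(T),\hat\alpha]\leq Z(T)$.

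\begin{lemma}\label{L:Fusion}
\begin{itemize}
\item[(a)] If $Q$ is a fully normalized conjugate of $P\leq S$, then $P\phi=Q$ for some $\phi\in\Hom_\F(N_S(P),S)$.
\item[(b)] \emph{(Alperin's theorem)} $\F$ is generated by the groups $\Aut_\F(R)$ with $R\in\F^{cr}$ fully normalized. Every member of $\F^{cr}$ contains $O_p(\F)$.
\item[(c)] A subsystem $\E$ over a strongly closed subgroup $T$ is $\F$-invariant if and only if $(\psi|_P)^{-1}\phi\psi$ lies in $\E$ whenever $P\leq Q\leq T$, $\phi\in\Hom_\E(P,Q)$ and $\psi\in\Hom_\F(Q,T)$. If so, then $\E$ is $\G$-invariant for every saturated $\G$ with $\E\subseteq\G\subseteq\F$.
\item[(d)] A fusion system $\E$ is saturated if it is generated by morphisms between $\E$-centric subgroups, and every $\E$-centric subgroup has an $\E$-conjugate which is fully automized and receptive.
\item[(e)] $P\in\F^q$ if and only if no nontrivial $p'$-element of a group $\Aut_\F(Q)$ centralizes an $\F$-conjugate of $P$ contained in $Q$.
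\end{itemize}
\end{lemma}

\begin{proof}
For (a)--(d) see \cite[I.2.6, I.3.6, I.4.5, I.6.4 and I.3.10]{AKO}. In (e) we may take $P$ fully centralized. By Alperin's theorem, $P\in\F^q$ if and only if all automorphism groups in $C_\F(P)$ are $p$-groups. So the stated condition is sufficient. Conversely, let $P\in\F^q$, and let $\phi\in\Aut_\F(Q)$ be a $p'$-element centralizing a conjugate $P'$ of $P$. The extension axiom transports the restriction of $\phi$ to $C_Q(P')$ into $C_\F(P)$. This restriction is therefore trivial, and $\phi=1$ by Lemma~\ref{L:Groups}(c).
\end{proof}

\begin{definition}
For a strongly closed subgroup $T$, let $\Lambda(T)$ be the set of all $U\leq T$ such that $C_T(U')\leq U'$ for every $\F$-conjugate $U'$ of $U$.
\end{definition}

This set is closed under $\F$-conjugacy and under passing to overgroups in $T$. If $\E$ is an $\F$-invariant subsystem over $T$, then $\Lambda(T)=\E^c$ by the Frattini condition. Note also that an $\F$-morphism defined on $TC_S(T)$ maps $T$ and $C_S(T)$ to themselves. In particular $TC_S(T)\in\F^c$.

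\begin{lemma}\label{L:Lambda}
Let $T$ be strongly closed and $P\leq S$. If $N_T(P')\cap C_T(P'\cap T)\leq P'$ for every $\F$-conjugate $P'$ of $P$, then $P\cap T\in\Lambda(T)$.
\end{lemma}

\begin{proof}
Set $U=P\cap T$. As $P\leq N_S(U)$, Lemma~\ref{L:Fusion}(a) allows us to assume that $U$ is fully normalized. The group $P$ normalizes $C_T(U)$, so the hypothesis gives $C_T(U)\leq U$. For any conjugate $U'$ of $U$, a morphism $N_S(U')\rightarrow S$ taking $U'$ to $U$ maps $C_T(U')$ into $C_T(U)\leq U$. Hence $C_T(U')\leq U'$.
\end{proof}

\section{Localities and their partial normal subgroups}\label{S:Localities}

\textbf{In this section $(\L,\Delta,S)$ is a locality with product $\Pi\colon\D\rightarrow\L$.}

\subsection{Basic properties}

We refer to \cite{ChI} or \cite[Section~3]{CH} for the axioms. For $g\in\L$, let $S_g$ be the set of $x\in S$ such that $x^g$ is defined and lies in $S$. For a word $w=(g_1,\dots,g_r)$, let $S_w$ be the set of $x\in S$ which are conjugated into $S$ successively by $g_1,\dots,g_r$. If $P\in\Delta$ and $P\leq S_w$, we say that $w\in\D$ \emph{via} $P$. The following two lemmas come from Sections~1--4 of \cite{ChI}.

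\begin{lemma}\label{L:Loc}
Let $P\in\Delta$.
\begin{itemize}
\item[(a)] $S_w$ is a subgroup of $S$, and $w\in\D$ if and only if $S_w\in\Delta$. In that case $S_w\leq S_{\Pi(w)}$.
\item[(b)] $N_\L(P)$ is a group. If $P\leq S_g$, then conjugation by $g$ is an isomorphism $c_g\colon N_\L(P)\rightarrow N_\L(P^g)$. If $w=(g_1,\dots,g_r)\in\D$ via $P$, then $c_{\Pi(w)}=c_{g_1}\cdots c_{g_r}$ on $N_\L(P)$. Thus every $\F_S(\L)$-morphism defined on $P$ has the form $c_g|_P$.
\item[(c)] $P$ is fully normalized if and only if $N_S(P)\in\Syl_p(N_\L(P))$. If $R$ is a fully normalized conjugate of $P$, then $P^y=R$ for some $y\in\L$ with $N_S(P)\leq S_y$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{L:Normal}
Let $\N\unlhd\L$ and $T=S\cap\N$.
\begin{itemize}
\item[(a)] $T$ is strongly closed in $\F_S(\L)$, and $[S_n,n]\leq T$ for all $n\in\N$. For $P\in\Delta$ we have $N_\N(P)\unlhd N_\L(P)$, and $N_\N(P)^g=N_\N(P^g)$ whenever $P\leq S_g$.
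\item[(b)] \emph{(Frattini and splitting lemmas)} Every $g\in\L$ can be written as $g=\Pi(n,f)$ with $n\in\N$, $f\in N_\L(T)$ and $S_g=S_{(n,f)}$.
\item[(c)] There are a locality $(\ov\L,\ov\Delta,\ov S)$ and a homomorphism of partial groups $\L\rightarrow\ov\L$, $g\mapsto\ov g$, with kernel $\N$ and with $\ov\Delta=\{\ov P\colon P\in\Delta\}$. Conversely, the kernel of any homomorphism of partial groups is a partial normal subgroup.
\end{itemize}
\end{lemma}

The commutator statement in (a) holds because $x^{-1}x^n=\Pi((n^{-1})^x,n)\in\N$ for $x\in S_n$. It implies that $n$ normalizes every subgroup of $S_n$ containing $T$.

\smallskip

Call a non-empty subset $\Delta_0\subseteq\Delta$ \emph{closed} if it is closed under conjugation and under passing to overgroups in $S$. The \emph{restriction} $\L|_{\Delta_0}=\{g\in\L\colon S_g\in\Delta_0\}$ is then a locality with object set $\Delta_0$, whose product is $\Pi$ restricted to $\{w\colon S_w\in\Delta_0\}$; see \cite[Lemma~2.21]{Ch13}. Members of $\Delta_0$ have the same normalizers in both localities.

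\subsection{Decomposing elements}

Let $\N\unlhd\L$ and $T=S\cap\N$. An object $P\in\Delta$ is \emph{good} for $\N$ if $N_T(P)\in\Syl_p(N_\N(P))$. Fully normalized objects are good. An element $x\in\N$ is \emph{basic} if $S_x$ is good and $x$ normalizes $S_x$.

\begin{lemma}\label{L:Decompose}
\begin{itemize}
\item[(a)] For $P\in\Delta$ there is $y\in\N$ such that $N_S(P)\leq S_y$ and $P^y$ is good.
\item[(b)] For $n\in\N$ there is a word $w$ of basic elements with $S_w=S_n$ and $\Pi(w)=n$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} Choose $g$ such that $N_S(P)\leq S_g$ and $P^g$ is fully normalized, and write $g=\Pi(y,f)$ as in Lemma~\ref{L:Normal}(b). Then $N_S(P)\leq S_y$. Moreover $c_{f^{-1}}$ maps the Sylow subgroup $N_T(P^g)$ of $N_\N(P^g)$ into $T$, so $P^y$ is good.

\smallskip

\textbf{(b)} We use induction on $|S:S_n|$. By substitution, it suffices to write $n=\Pi(u)$, where $S_n\leq S_u$ and the assertion holds for every entry of $u$. Set $P=S_n$. If $P=S$, then $n$ is basic. Otherwise choose $y$ for $P$ and $z$ for $P^n$ as in (a), and put $m=\Pi(y^{-1},n,z)$ and $Q=P^y$. Then $Q$ and $Q^m$ are good, and $n=\Pi(y,m,z^{-1})$ via $P$. Induction applies to $y$ and $z^{-1}$. It also applies to $m$ unless $S_m=Q$, which we now assume.

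If $T\leq Q$, then $Q^m=Q$ and $m$ is basic. If not, then $N_T(Q)\not\leq Q$. By Sylow's theorem there is $k\in N_\N(Q^m)$ with $N_T(Q)^{mk}=N_T(Q^m)$, and then $S_{mk}>Q$. Furthermore, either $k^{-1}$ is basic or $S_{k^{-1}}>Q^m$. As $m=\Pi(mk,k^{-1})$ via $Q$, the assertion follows.
\end{proof}

\subsection{Adjoining a class of objects}

\begin{prop}\label{P:Glue}
Let $R\neq S$ be a fully normalized member of $\Delta$ which is minimal under inclusion, and let $\Omega$ be its conjugacy class. Set $\L_0=\L|_{\Delta\setminus\Omega}$ and $M=N_\L(R)$. Suppose that $\N_0\unlhd\L_0$ and $K\unlhd M$ satisfy
\begin{equation}\label{E:Compatible}
N_K(Q)=N_M(Q)\cap\N_0\quad\mbox{whenever }R<Q\leq N_S(R).
\end{equation}
Then there is $\N\unlhd\L$ with $\N\cap\L_0=\N_0$ and $N_\N(R)=K$.
\end{prop}

\begin{proof}
Let $\D_0$ be the domain of the product of $\L_0$, and set $T=S\cap\N_0$. Taking $Q=N_S(R)$ in \eqref{E:Compatible} gives $K\cap S=N_T(R)$, which is thus a Sylow subgroup of $K$. For $P\in\Omega$ choose $y_P\in\L$ with $N_S(P)\leq S_{y_P}$ and $P^{y_P}=R$, where $y_R=\One$. Then $y_P\in\L_0$, and
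\begin{equation}\label{E:Transport}
(y_P^{-1},g,y_{P^g})\in\D_0\quad\mbox{if }g\in\L_0,\ P\in\Omega\mbox{ and }P\leq S_g.
\end{equation}
Indeed, $X=N_{S_g}(P)$ contains $P$ properly, and the word is in $\D_0$ via $X^{y_P}$. We also have
\begin{equation}\label{E:KL0}
K\cap\L_0\subseteq\N_0.
\end{equation}
To see this, let $k\in K\cap\L_0$, so that $Q=N_{S_k}(R)>R$. The group $M$ is a locality whose objects are the overgroups of $R$ in $N_S(R)$. Apply Lemma~\ref{L:Decompose}(b) to $K\unlhd M$. It expresses $k$ as the product of a word $w$ with $Q\leq S_w$, each entry of which lies in $N_K(Q')$ for some $R<Q'\leq N_S(R)$. These entries are in $\N_0$ by \eqref{E:Compatible}, and $w\in\D_0$. So $k\in\N_0$.

\smallskip

\emph{Case~1: $T\leq R$.} Then every member of $\Omega$ contains $T$. An element $n\in M\cap\N_0$ normalizes $N_{S_n}(R)>R$, and so lies in $K$. With \eqref{E:KL0} this gives $K\cap\L_0=M\cap\N_0$. For $P\in\Omega$ put $K_P=K^{y_P^{-1}}$. As $K\unlhd M$, we have $K_P^g=K_{P^g}$ whenever $P\leq S_g$. By \eqref{E:Transport}, $K_P\cap\L_0=N_\L(P)\cap\N_0$. Set
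\[\N=\N_0\cup\bigcup_{P\in\Omega}K_P,\]
so that $\N\cap\L_0=\N_0$. If $n\in\N$ and $P\in\Omega$ with $P\leq S_n$, then $n\in K_P$. For either $n\in\N_0$ and $n$ normalizes $P$, or $S_n=P$ and $P$ is the only member of $\Omega$ that $n$ can normalize. In particular $N_\N(R)=K$.

Now a word in $\N$ which lies in $\D$ is either in $\D_0$ or is a word in a single group $K_P$. In both cases its product is in $\N$. Similarly, if $n\in\N$ and $(g^{-1},n,g)\in\D\setminus\D_0$, then $n\in K_P$ for some $P\in\Omega$ with $P\leq S_g$, and so $n^g\in K_{P^g}$. Hence $\N\unlhd\L$.

\smallskip

\emph{Case~2: $T\not\leq R$.} Let $g\mapsto\ov g$ be a homomorphism $\L_0\rightarrow\ov\L$ with kernel $\N_0$ as in Lemma~\ref{L:Normal}(c). For $P\in\Omega$ we have $PT>P$, so $\ov P=\ov{PT}$ is an object of $\ov\L$. Put $\hat R=RN_T(R)>R$ and $H=N_M(\hat R)$. Then $H$ is a subgroup of $\L_0$ with $H\cap\N_0=H\cap K$, and $M=HK$ by the Frattini argument. So there is a group homomorphism
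\[\sigma\colon M\rightarrow N_{\ov\L}(\ov R)\]
with kernel $K$ such that $h\sigma=\ov h$ for all $h\in H$.

We claim that $g\sigma=\ov g$ for all $g\in M\cap\L_0$. Set $Q=N_{S_g}(R)>R$. Then $(Q\hat R)^g$ is a $p$-subgroup of $N_S(R)K$, so $(Q\hat R)^{gk}\leq N_S(R)$ for some $k\in K$. As $K\cap S=N_T(R)$, it follows that $gk\in H$. Moreover $(g,k)\in\D_0$ via $Q$, and $k\in\N_0$ by \eqref{E:KL0}. Thus $\ov g=\ov{gk}=(gk)\sigma=g\sigma$, as claimed.

For $P\in\Omega$ and $g\in\L$ with $P\leq S_g$, define
\[m(P,g)=\Pi(y_P^{-1},g,y_{P^g})\in M\quad\mbox{and}\quad\theta(P,g)=\ov{y_P}\cdot m(P,g)\sigma\cdot\ov{y_{P^g}}^{\,-1},\]
where the last product exists in $\ov\L$ via $\ov P$. If $g\in\L_0$, then \eqref{E:Transport} and the claim give $\theta(P,g)=\ov g$. If $g\notin\L_0$, then $P=S_g$. So there is a map $\theta\colon\L\rightarrow\ov\L$ with $g\theta=\ov g$ on $\L_0$ and with $g\theta=\theta(P,g)$ whenever the latter is defined.

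Let $w=(g_1,\dots,g_r)\in\D\setminus\D_0$. Put $P_0=S_w\in\Omega$, $P_i=P_{i-1}^{g_i}$, $y_i=y_{P_i}$ and $m_i=m(P_{i-1},g_i)$. The word
\[(\ov{y_0},m_1\sigma,\ov{y_1}^{\,-1},\;\ov{y_1},m_2\sigma,\ov{y_2}^{\,-1},\;\dots,\;\ov{y_{r-1}},m_r\sigma,\ov{y_r}^{\,-1})\]
can be multiplied in $\ov\L$ via $\ov{P_0}$, and $m_1\cdots m_r=m(P_0,\Pi(w))$. Hence the product of $(g_1\theta,\dots,g_r\theta)$ exists and equals $\Pi(w)\theta$. The same is clear for $w\in\D_0$, so $\theta$ is a homomorphism of partial groups. As $\theta|_M=\sigma$, we can take $\N=\ker(\theta)$.
\end{proof}

\subsection{Changing the object set of a proper locality}

\begin{lemma}\label{L:Proper}
Suppose that $(\L,\Delta,S)$ is proper over $\F$, and let $P\in\Delta$.
\begin{itemize}
\item[(a)] If $P=O_p(N_\L(P))$, then $P\in\F^{cr}$.
\item[(b)] If $P\in\F^q$, then $C_\L(P)$ is a $p$-group.
\end{itemize}
\end{lemma}

\begin{proof}
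In (a), every conjugate $Q$ of $P$ satisfies $C_\L(Q)\leq Q$. So $P$ is centric and $\Out_\F(P)\cong N_\L(P)/P$. In (b) we may take $P$ fully normalized, so that $O_p(N_\L(P))\leq S$. A $p'$-element of $C_\L(P)$ centralizes this subgroup by Lemma~\ref{L:Fusion}(e), and is therefore trivial.
\end{proof}

\begin{corollary}\label{C:Restrict}
Suppose that $(\L,\Delta,S)$ is proper over $\F$, and let $\Delta_0\subseteq\Delta$ be closed with $\F^{cr}\subseteq\Delta_0$. Set $\L_0=\L|_{\Delta_0}$. Then $\N\mapsto\N\cap\L_0$ is an isomorphism of posets $\fN(\L)\rightarrow\fN(\L_0)$.
\end{corollary}

\begin{proof}
By Alperin's theorem, the restriction to any closed set containing $\F^{cr}$ is proper over $\F$. By induction we may therefore assume that $\Delta\setminus\Delta_0$ is the class of one fully normalized subgroup $R$. Set $M=N_\L(R)$. By Lemma~\ref{L:Proper}(a), $R<O_p(M)\leq S$, so $M$ is a subgroup of $\L_0$. Given $\N_0\unlhd\L_0$, Proposition~\ref{P:Glue} applies with $K=M\cap\N_0$. Hence the map is surjective.

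Now let $\N,\M\unlhd\L$ with $\N\cap\L_0\subseteq\M$. Then $N_\N(P)\subseteq\M$ for $P\in\Delta_0$ and for $P=R$, and hence for all $P\in\Delta$. So $\N\subseteq\M$ by Lemma~\ref{L:Decompose}(b).
\end{proof}

The last result we quote here is \cite[Theorem~7.2]{He19}; compare \cite[Theorem~A1]{ChII}.

\begin{theorem}\label{T:Expand}
If $(\L,\Delta,S)$ is proper over $\F$, then $\Delta\subseteq\F^s$, and there is a proper locality $(\L^+,\F^s,S)$ over $\F$ with $\L^+|_\Delta=\L$.
\end{theorem}

\section{The fusion system of a partial normal subgroup}\label{S:Saturation}

\textbf{In this section $(\L,\Delta,S)$ is a proper locality over $\F$ with $\F^q\subseteq\Delta$, and $\N\unlhd\L$. We set}
\[T=S\cap\N,\qquad C=C_S(T),\qquad \Lambda=\Lambda(T),\qquad \E=\F_T(\N).\]
For $V\in\Lambda$ we have $C\cap T=Z(T)\leq V$, and hence $VC\cap T=V$.

\subsection{The subgroups $VC$}

\begin{lemma}\label{L:Basic}
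Let $x\in\N$ be basic and $U=S_x\cap T$. Then $U\in\Lambda$, $C\leq S_x$ and $[C,x]\leq Z(U)$.
\end{lemma}

\begin{proof}
Set $P=S_x$ and $N=N_\N(P)$. As $P$ is good, $O_p(N)\leq T$. Since $x$ normalizes $O_p(N)$, we get $O_p(N)\leq S_x\cap T=U$, and so $U=O_p(N)$. Conjugating, we see that $P'\cap T=O_p(N_\N(P'))$ for every conjugate $P'$ of $P$. The groups $N_\N(P')$ have characteristic $p$, so $U\in\Lambda$ by Lemma~\ref{L:Lambda}.

Let $c\in N_C(P)$. The centralizer of $U$ in $N_\L(P)$ is a normal subgroup containing $c$, so $[c,x]\in C_N(U)=Z(U)$. In particular $c^x\in S$, that is, $c\in P$. Thus $N_C(P)\leq P$, and $C\leq P$ because $C\unlhd S$.
\end{proof}

\begin{lemma}\label{L:VC}
Let $V\in\Lambda$.
\begin{itemize}
\item[(a)] If $n\in\N$ and $V\leq S_n$, then $C\leq S_n$ and $(VC)^n=V^nC$.
\item[(b)] If $\phi\in\Hom_\F(VC,S)$, then $(VC)\phi=(V\phi)C$.
\end{itemize}
\end{lemma}

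\begin{proof}
\textbf{(a)} By Lemma~\ref{L:Decompose}(b) we may assume that $n$ is basic. Then $C\leq S_n$ and $[C,n]\leq Z(S_n\cap T)\leq C_T(V^n)\leq V^n$ by Lemma~\ref{L:Basic}.

\textbf{(b)} By Lemma~\ref{L:Normal}(b), it suffices to consider conjugation by elements of $\N$ and of $N_\L(T)$. The first kind is covered by (a). An element $f\in N_\L(T)$ with $C\leq S_f$ normalizes $C=C_S(T)$.
\end{proof}

\begin{prop}\label{P:Quasicentric}
Let $V\in\Lambda$. Then $VC\in\F^q$. If $T\in\F^q$, then also $V\in\F^q$.
\end{prop}

\begin{proof}
Put $X=C$ for the first assertion and $X=1$ for the second. In both cases $TX\in\F^q$, and the set $\{VX\colon V\in\Lambda\}$ is closed under $\F$-conjugacy by Lemma~\ref{L:VC}(b). Suppose that some member of this set is not quasicentric. By Lemma~\ref{L:Fusion}(e) there are $V\in\Lambda$, a subgroup $Q\geq VX$, and a $p'$-element $1\neq\phi\in\Aut_\F(Q)$ centralizing $VX$. Choose these with $|Q|$ maximal and, after conjugating, with $Q$ fully normalized.

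By maximality, $\phi$ does not extend to an $\F$-automorphism of a larger subgroup, as we could pass to the $p'$-part of such an extension. The extension axiom now gives $C_S(Q)\leq Q$. So $Q\in\F^c\subseteq\Delta$, and $\phi=c_g|_Q$ for some $g\in N_\L(Q)$. Set $U=Q\cap T$ and $N=N_\N(Q)$. As $C_U(V)\leq V$, Lemma~\ref{L:Groups}(c) shows that $g$ centralizes $U$.

Since $N_T(Q)\in\Syl_p(N)$ and $C_T(U)=Z(U)$, the central subgroup $Z(U)$ is a Sylow subgroup of $C_N(U)$. So $C_N(U)=Z(U)\times O_{p'}(C_N(U))=Z(U)$ by Lemma~\ref{L:Groups}(a). Hence $[N,g]\leq C_N(U)\leq Q$, and $g$ normalizes $QN_T(Q)$. Maximality forces $N_T(Q)\leq Q$, so $T\leq Q$ and $U=T$. Now $\phi$ centralizes $TX\in\F^q$, a contradiction.
\end{proof}

\subsection{Normality}

\begin{theorem}\label{T:Normal}
\begin{itemize}
\item[(a)] If $V\in\Lambda$ and $\phi\in\Hom_\E(V,T)$, then $\phi=c_n|_V$ for some $n\in\N$ with $(VC)^n=(V\phi)C$. In particular, $N_\N(VC)$ induces $\Aut_\E(V)$ on $V$.
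\item[(b)] $\E$ is a normal subsystem of $\F$, and $\E^c=\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{(a)} The map $\phi$ is induced by a word $w$ in $\N$ with $V\leq S_w$. By Lemma~\ref{L:VC}(a) and Proposition~\ref{P:Quasicentric}, $w\in\D$ via $VC$. Take $n=\Pi(w)$.

\smallskip

\textbf{(b)} \emph{Step~1: Invariance.} By Lemmas~\ref{L:Decompose}(b) and \ref{L:Basic}, $\E$ is generated by the maps $c_x|_U$ with $U\in\Lambda$ and $x\in N_\N(UC)$. Let $\alpha\in\Aut_\F(T)$. By the extension axiom $\alpha=c_f|_T$ for some $f\in N_\L(TC)$. As $UC\in\Delta$ and $UC\leq S_f$, the element $x^f$ is defined and lies in $\N$. It induces $\alpha^{-1}c_x\alpha$ on $U\alpha$. So $\E$ is stable under $\Aut_\F(T)$. The Frattini condition follows from this and Lemma~\ref{L:Normal}(b). Thus $\E$ is $\F$-invariant, $\E^c=\Lambda$, and $\E$ is generated by automorphisms of $\E$-centric subgroups.

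\smallskip

\emph{Step~2: Saturation.} By Lemmas~\ref{L:Decompose}(a) and \ref{L:VC}(a), every $\E$-class in $\Lambda$ contains a subgroup $V$ such that $VC$ is good. By Lemma~\ref{L:Fusion}(d), it suffices to show that such a $V$ is fully automized and receptive in $\E$. Set $N=N_\N(VC)$. Then $N_T(V)=N_T(VC)\in\Syl_p(N)$, so $V$ is fully automized by (a).

Let $\phi\colon V'\rightarrow V$ be an isomorphism in $\E$, and let $N_\phi$ be the group of all $t\in N_T(V')$ with $\phi^{-1}c_t\phi\in\Aut_T(V)$. Choose $n$ for $\phi$ as in (a). Then $N_\phi\leq N_\N(V'C)$, and $N_\phi^{\,n}$ is a $p$-subgroup of $N_T(V)C_N(V)$. So $N_\phi^{\,nk}\leq N_T(V)$ for some $k\in C_N(V)$. Now $c_{nk}$ extends $\phi$ to an $\E$-morphism on $N_\phi$.

\smallskip

\emph{Step~3: The extension condition.} By (a), every element of $\Aut_\E(T)$ is induced by some $n\in N_\N(TC)$, and $[C,n]\leq C\cap T=Z(T)$.
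\end{proof}

\begin{prop}\label{P:Order}
For $i=1,2$ let $\N_i\unlhd\L$, $T_i=S\cap\N_i$ and $\E_i=\F_{T_i}(\N_i)$. Then $\N_1\subseteq\N_2$ if and only if $\E_1\unlhd\E_2$.
\end{prop}

\begin{proof}
Either condition implies $T_1\leq T_2$. Put $C_i=C_S(T_i)$ and $V=T_1C_{T_2}(T_1)$, so that $T_1\leq V\leq T_1C_1$. By Lemma~\ref{L:VC}(a), $N_{\N_1}(T_1)$ equals the group $H=N_{\N_1}(T_1C_1)$. We have $T_1\in\Syl_p(H)$ and $[T_1C_1,H]\leq T_1$, and $H$ induces $\Aut_{\E_1}(T_1)$.

If $\N_1\subseteq\N_2$, then $\E_1\subseteq\E_2$, and $\E_1$ is $\E_2$-invariant by Lemma~\ref{L:Fusion}(c). The action of $H\subseteq\N_2$ on $V$ verifies the extension condition. So $\E_1\unlhd\E_2$.

Suppose now that $\E_1\unlhd\E_2$. The partial normal subgroup $\N_1\cap\N_2$ meets $S$ in $T_1$. By Lemma~\ref{L:Normal}(b), every element of $\N_1$ is therefore a product of an element of $\N_1\cap\N_2$ and an element of $H$. So it suffices to show that each $p'$-element $h\in H$ lies in $\N_2$.

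The subgroup $V$ is $\E_2$-centric, as it is its own only $\E_2$-conjugate and $C_{T_2}(V)\leq V$. Hence $Q=VC_2$ is quasicentric by Proposition~\ref{P:Quasicentric}. As $T_1\leq Q\leq T_1C_1$, the element $h$ normalizes $Q$ and $[Q,h]\leq T_1$. By the extension condition for $\E_1\unlhd\E_2$ and Theorem~\ref{T:Normal}(a), there is $m\in N_{\N_2}(Q)$ which agrees with $h$ on $T_1$ and satisfies $[V,m]\leq T_1$. Also $[Q,m]\leq Q\cap T_2=V$. So $hm^{-1}$ lies in the subgroup $Y$ of $N_\L(Q)$ acting trivially on $Q/V$, $V/T_1$ and $T_1$. By Lemmas~\ref{L:Groups}(b) and \ref{L:Proper}(b), $Y$ is a $p$-group. Thus $h$ is a $p'$-element of $YN_{\N_2}(Q)$, and lies in its normal subgroup $N_{\N_2}(Q)$.
\end{proof}

\subsection{Smaller object sets}

\begin{lemma}\label{L:Radical}
Every $\F$-conjugacy class in $\E^{cr}$ contains a subgroup $U$ such that, for some $R\in\F^{cr}$,
\begin{equation}\label{E:UR}
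R\cap T=U,\qquad C\leq R\qquad\mbox{and}\qquad N_\N(UC)\leq N_\L(R).
\end{equation}
\end{lemma}

\begin{proof}
As $\E$ is $\F$-invariant, $\E^{cr}$ is a union of $\F$-classes. Consider the pairs $(U,R)$ satisfying \eqref{E:UR}, with $U$ in the given class and $R\leq S$ arbitrary. The pairs $(U,UC)$ are examples. If $(U,R)$ is such a pair and $R\leq S_g$, then so is $(U^g,R^g)$, by Lemma~\ref{L:VC}(b). We may therefore choose a pair with $|R|$ maximal and $R$ fully normalized.

Set $R_1=O_p(N_\L(R))\leq S$. The group $N_\N(UC)$ normalizes $R_1\cap T$ and induces $\Aut_\E(U)$. So $R_1\cap T$ induces a normal $p$-subgroup of $\Aut_\E(U)$. As $U\in\E^{cr}$, this gives $R_1\cap T\leq UC_T(U)=U$. Hence $(U,R_1)$ satisfies \eqref{E:UR}. Now $R_1=R$ by maximality, and $R\in\F^{cr}$ by Lemma~\ref{L:Proper}(a).
\end{proof}

\begin{prop}\label{P:Small}
Let $\Delta_0\subseteq\Delta$ be closed with $\F^{cr}\subseteq\Delta_0$, and set $\N_0=\N\cap\L|_{\Delta_0}$.
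\begin{itemize}
\item[(a)] $\E$ is the smallest normal subsystem of $\F$ containing $\F_T(\N_0)$.
\item[(b)] If $R\cap TCO_p(\F)\in\Delta_0$ for all $R\in\F^{cr}$, then $\E=\F_T(\N_0)$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $\F_T(\N_0)\subseteq\E$. Let $U$ and $R$ be as in Lemma~\ref{L:Radical}, and let $U'$ be any $\F$-conjugate of $U$. By Alperin's theorem, the groups $\Aut_\E(U')$ obtained in this way generate $\E$. The group $N=N_\N(UC)$ induces $\Aut_\E(U)$, and $N\leq N_\N(R)\subseteq\N_0$.

\smallskip

\textbf{(a)} A normal subsystem containing $\F_T(\N_0)$ contains $\Aut_\E(U)$. By Lemma~\ref{L:Fusion}(c), it then contains $\Aut_\E(U')$.

\smallskip

\textbf{(b)} As $CO_p(\F)\leq R$, the subgroup $P=UCO_p(\F)$ equals $R\cap TCO_p(\F)$ and so lies in $\Delta_0$. It is normalized by $N$, because $[R,N]\leq U$. By the Frattini condition, an $\F$-isomorphism $U\rightarrow U'$ is an $\E$-morphism followed by an element of $\Aut_\F(T)$. It extends to $UC$ by Theorem~\ref{T:Normal}(a) and the extension axiom, and then to $P$ since $O_p(\F)\unlhd\F$. So it is induced by some $g\in\L$ with $P\leq S_g$. Now $N^g\leq N_\N(P^g)\subseteq\N_0$, and $N^g$ induces $\Aut_\E(U')$.
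\end{proof}

\section{The partial normal subgroup of a normal subsystem}\label{S:Construct}

\textbf{In this section $(\L,\Delta,S)$ is a proper locality over $\F$ with $\F^q\subseteq\Delta$, and $\E$ is a normal subsystem of $\F$ over $T$.}

\begin{theorem}\label{T:Construct}
There is $\N\unlhd\L$ with $S\cap\N=T$ and $\F_T(\N)=\E$.
\end{theorem}

We begin by choosing the objects on which $\N$ will be built. For $P\leq S$ put
\[P_T=P\cap T\qquad\mbox{and}\qquad Z_T(P)=\{s\in C_S(P_T)\colon [P,s]\leq P_T\}.\]
Let $\Gamma$ be the set of all $P\leq S$ such that $Z_T(P')\leq P'$ for every $\F$-conjugate $P'$ of $P$.

\begin{lemma}\label{L:Gamma}
The set $\Gamma$ is closed, $\F^{cr}\subseteq\Gamma\subseteq\F^c$, and $TC_S(T)\in\Gamma$. Moreover $P_T\in\E^c$ for all $P\in\Gamma$.
\end{lemma}

\begin{proof}
The group $Z_T(P)$ contains $C_S(P)$ and $N_T(P)\cap C_T(P_T)$. So if $P\in\Gamma$, then $P\in\F^c$, and $P_T\in\E^c$ by Lemma~\ref{L:Lambda}. Let also $P\leq Q\leq S$ and $s\in Z_T(Q)$. As $Q$ normalizes $C_S(Q_T)$, we have $[Q,s]\leq C_T(Q_T)\leq C_T(P_T)\leq P_T$. Hence $s\in Z_T(P)\leq Q$. Applying this to conjugates, we see that $\Gamma$ is closed.

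For $R\in\F^{cr}$, the elements of $\Aut_\F(R)$ acting trivially on $R_T$ and $R/R_T$ form a normal $p$-subgroup, and so are inner. Thus $Z_T(R)\leq RC_S(R)=R$, which gives $\F^{cr}\subseteq\Gamma$. Finally, $TC_S(T)$ is its own only conjugate, and $Z_T(TC_S(T))\leq C_S(T)$.
\end{proof}

For $P\in\Gamma$ define
\[A_P=\{g\in N_\L(P)\colon [P,g]\leq P_T\mbox{ and }c_g|_{P_T}\in\Aut_\E(P_T)\}.\]
This group contains $N_T(P)$. By Lemma~\ref{L:Fusion}(c), $A_P^g=A_{P^g}$ whenever $P\leq S_g$. In particular $A_P\unlhd N_\L(P)$.

\begin{lemma}\label{L:KR}
Every $\F$-conjugacy class in $\Gamma$ contains a fully normalized subgroup $R$ such that $K=O^p(A_R)N_T(R)$ is normal in $N_\L(R)$ and $K\cap S=N_T(R)$.
\end{lemma}

\begin{proof}
Start with a fully normalized member $R$ of the class. Since $N_S(R)\leq N_S(R_T)$, Lemma~\ref{L:Fusion}(a) lets us arrange that $U=R_T$ is fully normalized as well. By the same lemma, $N_T(U')$ embeds in $N_T(U)$ for every conjugate $U'$ of $U$. So $U$ is fully $\E$-normalized, and the Sylow axiom gives $\Aut_S(U)\cap\Aut_\E(U)=\Aut_T(U)$.

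Set $A=A_R$ and $X=A\cap S\in\Syl_p(A)$. An element $x\in X$ can be written as $x=zt$ with $z\in C_S(U)$ and $t\in N_T(U)$. As $[R,x]\leq T$, we have $[R,z]\leq T\cap C_S(U)\leq U$. So $z\in Z_T(R)\leq R$, and $t\in N_T(R)$. Suppose that $a\in A$ and $x^a\in X$. Then $z^a\in zU$, so $t^a\in S$, and $t^a\in T$ by strong closure. Hence $x^{-1}x^a\in T$. By Lemma~\ref{L:Groups}(d),
\[O^p(A)\cap X\leq X\cap T=N_T(R),\]
and therefore $K\cap S=N_T(R)$. As $N_T(R)\unlhd X$, we have $K\unlhd O^p(A)X=A$. The normalizer of $X$ in $N_\L(R)$ normalizes $X\cap T$ and hence $K$. So $K\unlhd N_\L(R)$ by the Frattini argument.
\end{proof}

\begin{lemma}\label{L:Induction}
For every closed subset $\Gamma_1\subseteq\Gamma$ there is $\N_1\unlhd\L|_{\Gamma_1}$ with $S\cap\N_1=T$ and
\[O^p(A_P)\leq N_{\N_1}(P)\leq A_P\quad\mbox{for all }P\in\Gamma_1.\]
\end{lemma}

\begin{proof}
Choose a class of subgroups of minimal order in $\Gamma_1$, and take $R$ and $K$ for this class as in Lemma~\ref{L:KR}. Note that $O^p(A_R)\leq K\leq A_R$. If $R=S$, then $\N_1=K$ will do. Otherwise let $\Gamma_0$ be obtained from $\Gamma_1$ by removing the class of $R$. By induction there is $\N_0\unlhd\L|_{\Gamma_0}$ with the stated properties. Set $M=N_\L(R)$. By Proposition~\ref{P:Glue}, applied in $\L|_{\Gamma_1}$, we only have to show that
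\[N_K(Q)=N_M(Q)\cap\N_0\quad\mbox{whenever }R<Q\leq N_S(R).\]
After conjugating $Q$ in $M$, we may assume that $N_M(Q)\cap S\in\Syl_p(N_M(Q))$. Both sides are normal subgroups of $N_M(Q)$ with Sylow subgroup $N_M(Q)\cap T$. So it suffices to show that they contain the same $p'$-elements. Let $g\in N_M(Q)$ be a $p'$-element.

If $g\in\N_0$, then $g\in A_Q$. Restricting to $R$ gives $g\in A_R$, and so $g\in O^p(A_R)\leq K$.

Conversely, let $g\in K$, and set $U=R_T$ and $V=Q_T$. Then $[Q,g]\leq Q\cap K\leq V$. The automorphism $c_g|_U$ lies in $\E$ and normalizes $\Aut_V(U)$. As $U\in\E^c$, the extension axiom in $\E$ extends it to some $\beta\in\Hom_\E(V,T)$, and $V\beta\leq VC_T(U)=V$. Now $(c_g|_V)\beta^{-1}$ lies in the centralizer $Y$ of $U$ in $\Aut_\F(V)$, which is a $p$-group by Lemma~\ref{L:Groups}(c). So $c_g|_V$ is a $p'$-element of $Y\Aut_\E(V)$, and lies in its normal subgroup $\Aut_\E(V)$. Thus $g\in A_Q$, and hence $g\in O^p(A_Q)\subseteq\N_0$.
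\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Construct}]
Apply Lemma~\ref{L:Induction} with $\Gamma_1=\Gamma$ to obtain $\N_1\unlhd\L|_\Gamma$. A basic element $x\in\N_1$ lies in $A_{S_x}$, so $\F_T(\N_1)\subseteq\E$ by Lemma~\ref{L:Decompose}(b). By Corollary~\ref{C:Restrict}, $\N_1=\N\cap\L|_\Gamma$ for some $\N\unlhd\L$. Set $\E'=\F_T(\N)$. Then $\E'\unlhd\F$ by Theorem~\ref{T:Normal}, and $\E'\subseteq\E$ by Proposition~\ref{P:Small}(a).

Put $P=TC_S(T)\in\Gamma$. The extension condition for $\E$ says that $A_P$ induces all of $\Aut_\E(T)$. As $\Inn(T)\in\Syl_p(\Aut_\E(T))$, the same is true of $TO^p(A_P)\subseteq\N$. Hence $\Aut_\E(T)=\Aut_{\E'}(T)$. By Lemma~\ref{L:Fusion}(c), $\E'$ is $\E$-invariant, and the Frattini condition now gives $\E=\E'$.
\end{proof}

\section{The proofs of Theorems~\ref{main} and \ref{criterion}}

\textbf{In this section $(\L,\Delta,S)$ is any proper locality over $\F$.}

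\begin{proof}[Proof of Theorem~\ref{main}(a),(c) and Theorem~\ref{criterion}]
Choose $\L^+$ as in Theorem~\ref{T:Expand}. By Theorems~\ref{T:Normal} and \ref{T:Construct}, $\N^+\mapsto\F_{S\cap\N^+}(\N^+)$ maps $\fN(\L^+)$ onto $\fN(\F)$. By Proposition~\ref{P:Order}, this map is injective and carries the relation $\subseteq$ exactly to the relation $\unlhd$. In particular, $\unlhd$ is a partial order on $\fN(\F)$.

By Corollary~\ref{C:Restrict}, each $\N\unlhd\L$ equals $\N^+\cap\L$ for a unique $\N^+\unlhd\L^+$, and $\N\mapsto\N^+$ is an isomorphism of posets. Define
\[\Psi(\N)=\F_{S\cap\N}(\N^+).\]
Then (c) holds. Part (a) and Theorem~\ref{criterion} are the two parts of Proposition~\ref{P:Small}, applied in $\L^+$ with $\Delta$ in the role of $\Delta_0$.
\end{proof}

It remains to interpret the hypothesis of (b). Let $W$ be the subgroup of $S$ underlying the normal subsystem $F^*(\F)$. We quote the following facts about fusion systems.
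\begin{itemize}
\item[(F1)] $W$ is the product of $O_p(\F)$ and the subgroups underlying the components of $\F$. If $\E\unlhd\F$ is over $T$, then the subgroup underlying any component either lies in $T$ or centralizes $T$. See \cite[9.6, 9.8, 9.9]{As11}.
\item[(F2)] $R\cap W\in F^*(\F)^{cr}$ for every $R\in\F^{cr}$. This holds for every normal subsystem \cite[Lemma~1.20(d)]{AOV}.
\item[(F3)] The focal subgroup of $C_\F(W)$ satisfies $\foc(C_\F(W))\leq C_S(F^*(\F))\leq Z(W)$. See \cite[Proposition~1]{He18} and \cite[9.11]{As11}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose that $F^*(\F)^{cr}\subseteq\Delta$. Let $\N\unlhd\L$ and $T=S\cap\N$. By (F1) applied to $\Psi(\N)$, we have $W\leq TC_S(T)O_p(\F)$. By (F2), $R\cap W\in\Delta$ for all $R\in\F^{cr}$. As $\Delta$ is closed under overgroups, Theorem~\ref{criterion} gives $\Psi(\N)=\F_T(\N)$.

Centric subgroups are subcentric, so $F^*(\F)^{cr}\subseteq\delta(\F)$. Finally, let $\phi$ be a $p'$-automorphism in $C_\F(W)$ of a subgroup $P$. By (F3), $[P,\phi]\leq Z(W)$. So $\phi$ acts trivially on $[P,\phi]$ and on $P/[P,\phi]$, and hence $\phi=1$. By Alperin's theorem, $W\in\F^q$. Proposition~\ref{P:Quasicentric}, applied to the partial normal subgroup of $\L^+$ corresponding to $F^*(\F)$, now shows that $F^*(\F)^{cr}\subseteq\Lambda(W)\subseteq\F^q$.
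\end{proof}

\begin{thebibliography}{AOV12}

\bibitem[AKO11]{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem[AOV12]{AOV} K.~Andersen, B.~Oliver and J.~Ventura, \emph{Reduced, tame and exotic fusion systems}, Proc. Lond. Math. Soc. (3) \textbf{105} (2012), 87--152.

\bibitem[Asc08]{As08} M.~Aschbacher, \emph{Normal subsystems of fusion systems}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 239--271.

\bibitem[Asc11]{As11} M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~986.

\bibitem[CH22]{CH} A.~Chermak and E.~Henke, \emph{Fusion systems and localities -- a dictionary}, Adv. Math. \textbf{410} (2022); arXiv:1706.05343.

\bibitem[Che13]{Ch13} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

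\bibitem[CheI]{ChI} A.~Chermak, \emph{Finite localities I}, Forum Math. Sigma \textbf{10} (2022); arXiv:1505.07786.

\bibitem[CheII]{ChII} A.~Chermak, \emph{Finite localities II}, arXiv:1505.08110.

\bibitem[CheIII]{ChIII} A.~Chermak, \emph{Finite localities III}, arXiv:1610.06161.

\bibitem[GH]{GH} V.~Grazian and E.~Henke, \emph{Kernels of localities}, arXiv:2109.10962.

\bibitem[Hen13]{He13} E.~Henke, \emph{Products in fusion systems}, J. Algebra \textbf{376} (2013), 300--319.

\bibitem[Hen18]{He18} E.~Henke, \emph{Centralizers of normal subsystems revisited}, J. Algebra \textbf{511} (2018); arXiv:1801.05256.

\bibitem[Hen19]{He19} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1506.01458.

\bibitem[Hen21]{He21} E.~Henke, \emph{Extensions of homomorphisms between localities}, Forum Math. Sigma \textbf{9} (2021), e63.

\bibitem[Hen]{HeReg} E.~Henke, \emph{Commuting partial normal subgroups and regular localities}, Mem. Amer. Math. Soc.; arXiv:2103.00955.

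\bibitem[KS04]{KS} H.~Kurzweil and B.~Stellmacher, \emph{The theory of finite groups}, Universitext, Springer, 2004.

\bibitem[Mol18]{Mo} R.~Molinier, \emph{Alperin's fusion theorem for localities}, Comm. Algebra \textbf{46} (2018).

\end{thebibliography}

\end{document}
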